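\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Hearing the shape of a gas giant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Almost all normal modes of a gas giant are waves trapped near its surface. We use them to show that spherical symmetry can be heard. If a smooth gas giant of polytropic index $n\neq2$ and of arbitrary shape has the same eigenvalues as a spherically symmetric one, then it is a ball, and after rescaling the two sound speeds agree to infinite order at the surface.

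Consequently every analytic spherically symmetric gas giant is determined by its spectrum among all analytic gas giants. Without analyticity, we prove that the spherical symmetry extends to the center if the unknown planet is simple and centrally symmetric.
\end{abstract}

\maketitle

\section{Introduction}

The sound speed of a gas giant vanishes at the surface, so its acoustic metric is singular there. De Hoop, Ilmavirta, Kykk\"anen and Mazzeo~\cite{HIKM} developed the geometry of such metrics and solved two inverse problems with data along geodesics. What is observed on a real gas giant, however, is a list of oscillation frequencies. This leads to Kac's question~\cite{Kac}: do the frequencies alone determine the planet?

The singularity turns out to help. Almost all of the spectrum belongs to a sequence of bands of surface waves, and each band is governed by a pseudodifferential operator on the boundary (Propositions~\ref{prop:bands} and~\ref{prop:weyl}).

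We prove that a gas giant with the spectrum of a spherically symmetric one is a ball, with the same Taylor series of the squared sound speed at the surface (Theorem~\ref{thm:main}). No symmetry, convexity or smallness is assumed of the unknown planet, and the eigenvalues carry no labels. This answers Kac's question for all spherically symmetric gas giants in the analytic category (Corollary~\ref{cor:analytic}). In the smooth category we prove that such a planet is spherically symmetric throughout, provided that it is simple and centrally symmetric (Theorem~\ref{thm:interior}).

Some questions remain open. The polytropic index $n=2$ is excluded. In Theorem~\ref{thm:interior} we do not know whether central symmetry is needed, and we do not prove that the two radial profiles coincide beyond their Taylor series.

\subsection{Gas giants and their spectra}

Fix $n>0$ and put $p=n/2$. A \emph{gas giant} is a pair $(\Omega,\theta)$, where $\Omega\subset\R^3$ is a bounded domain with smooth connected boundary $Y$, and $\theta\in C^\infty(\overline\Omega)$ is positive in $\Omega$, with $\theta=0$ and $\nabla\theta\ne0$ on $Y$. Its acoustic operator is
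\[
L=-\theta^{1-n}\operatorname{div}(\theta^n\nabla\,\cdot\,)=-\theta\Delta-n\nabla\theta\cdot\nabla .
\]
We realize $L$ in $L^2(\Omega,\theta^{n-1})$ by closing the form $\int\theta^n|\nabla u|^2$ on $C^\infty(\overline\Omega)$. The \emph{spectrum} is the list of eigenvalues of $L$, with multiplicity.

Rigid motions and the dilations $(\Omega,\theta)\mapsto(s\Omega,s^2\theta(\cdot/s))$ preserve the spectrum. Gas giants related by them are called \emph{similar}. A gas giant is \emph{spherically symmetric} if $\Omega$ is a ball and $\theta$ is radial. It is \emph{analytic} if $\theta$ is real analytic near $\overline\Omega$.

\subsection{The operator from the equation of state}

In a polytropic gas of index $n$ the density $\rho$ and sound speed $c$ satisfy $\rho\propto c^{2n}$. If rotation and the perturbation of gravity are neglected, the velocity potential of a small oscillation solves $\partial_t^2u=c^2\rho^{-1}\operatorname{div}(\rho\nabla u)$. With $\theta=c^2$ this is $\partial_t^2u+Lu=0$, so the eigenvalues are the squared frequencies.

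The rays are the geodesics of $g=\theta^{-1}e$, where $e$ is the Euclidean metric. In the terminology of~\cite{HIKM} this is a gas giant metric of the physical order $\alpha=1$. The density makes $L$ differ from $-\Delta_g$ by a first order term. The standard model of Jupiter has $n=1$ and $\theta=\sin(\pi r)/r$, and is covered by Corollary~\ref{cor:analytic}.

\section{Surface waves on a gas giant}

Let $x$ be the Euclidean distance to $Y$, and write
\[
\theta=a(y)\,x\,\bigl(1+b(y)x+O(x^2)\bigr),\qquad y\in Y .
\]
Let $\kappa(y,\eta)$ be the normal curvature of $Y$ in the direction of $\eta\in T^*_yY$, and let $H$ be the mean curvature. Both equal $1$ on the unit sphere. We write $|\eta|$ for the Euclidean length.

Surface waves follow the metric $h=a^{-2}e|_{TY}$. Its geodesic flow on $S^*Y$ is $\phi_t$, with generator $X$, and $\av{\cdot}$ is the mean for its Liouville measure. For $k=0,1,2,\dots$ put
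\[
N=N_k=k+p .
\]

\subsection{Reduction to the boundary}

The following is a Born--Oppenheimer construction. Its leading term is Lamb's dispersion relation for a polytropic atmosphere. The feature that matters below is the polynomial dependence on $k$.

\begin{proposition}\label{prop:bands}
For each $k$ there are a classical pseudodifferential operator $P_k$ on $Y$ and an operator $K_k\colon C^\infty(Y)\to C^\infty(\overline\Omega)$ such that $LK_k=K_kP_k$ modulo smoothing operators, and the following hold.
\begin{enumerate}
\item Each homogeneous term of the symbol of $P_k$ is a polynomial in $N$.
\item $P_k-2N\sqrt{-\Delta_h}$ has order zero. Its principal symbol is $\sigma+N^2\tau+Nc(N)X\log a$, where $c$ is a complex polynomial and
\begin{equation}\label{eq:sigma}
\sigma=a\bigl(2p^2b-2pH-p(p-1)\kappa\bigr),\qquad \tau=a(2b+3\kappa).
\end{equation}
\item $G_k=K_k^*K_k$ is a pseudodifferential operator with positive principal symbol, and $G_k^{1/2}P_kG_k^{-1/2}$ equals a self-adjoint operator $\widehat P_k$ modulo smoothing operators.
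\end{enumerate}
\end{proposition}

\begin{proof}
Let $D=(1-\Delta_Y)^{1/2}$ for the Euclidean metric of $Y$. Consider the operators $x^iBe^{-xD}$, cut off to a collar, with $B$ classical. Call $\operatorname{ord}B-i$ the degree. We use asymptotic sums of such operators, with finitely many terms of each degree. This class is preserved by $L$ on the left, by Taylor expansion in $x$. It is preserved by classical operators on the right, since
\[
e^{-xD}P\sim\sum_m\frac{(-x)^m}{m!}\operatorname{ad}_D^m(P)\,e^{-xD}.
\]
The operator $L$ raises the degree by one. It acts on leading symbols as $L_0=-a(x\partial_x^2+n\partial_x-x|\eta|^2)$, and
\[
L_0(x^me^{-x|\eta|})=a\bigl((2m+n)|\eta|x^m-m(m+n-1)x^{m-1}\bigr)e^{-x|\eta|}.
\]

We seek $K_k\sim\sum_ix^{k+i}B_ie^{-xD}$ of degree $-k$, normalized by $B_0=I$. The leading symbols $q_i^0$ of the $B_i$ are the coefficients of the Laguerre eigenfunction of $L_0$ with eigenvalue $2Na|\eta|$. To remove an error with leading symbols $r_i$, we add terms $q_i$ to the symbols of $B_i$, $i\ne0$, and a term $\pi$ to that of $P_k$. They must solve
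\[
2ia|\eta|q_i-a(k+i+1)(k+i+n)q_{i+1}-\pi q_i^0=-r_i .
\]
This system is solved uniquely by descending in the integer $i$, and the equation with $i=0$ gives $\pi$. We only divide by $2ia|\eta|$. So the recursion can be run over all $i\in\Z$ with $k$ an indeterminate, and it produces polynomials. For an integer $k\geq0$ no negative power of $x$ appears. This proves (1).

For (2), start with $2NaD$ for $P_k$ and constant multiples of $D^i$ for $B_i$. The operator $L_0$ is symmetric for $x^{n-1}dx$. Hence the first correction $\pi$ is the expectation of the first error in the Laguerre state. At $|\eta|=1$ the part of $L$ of degree zero is
\[
-a\bigl(bx^2(\partial_x^2-1)+2(nb-H)x\partial_x-2\kappa x^2\bigr)-\mathrm i\,nx\,\nabla a\cdot\eta .
\]
By the Laguerre recurrence, $x$ and $x^2$ have expectations $N$ and $\frac12(3N^2-p(p-1))$. Integration by parts gives $-p$ for $x\partial_x$. The eigenvalue equation then gives $2p^2-2N^2$ for $x^2(\partial_x^2-1)$. The first group of terms therefore contributes $\sigma+N^2\tau$.

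The last term contributes a multiple of $N\nabla a\cdot\eta/|\eta|=NX\log a$. What remains comes from commuting $2Na$ with functions of $D$, and from replacing $2NaD$ by $2N\sqrt{-\Delta_h}$. These are also polynomial multiples of $NX\log a$.

For (3), expand the weight in $x$, commute as above, and use $\int_0^\infty x^{s-1}e^{-2xD}dx=\Gamma(s)(2D)^{-s}$. This shows that $G_k$ is classical with positive principal symbol. A finite rank change makes it invertible. Finally, $G_kP_k=K_k^*LK_k$ is symmetric modulo smoothing operators.
\end{proof}

We call the spectrum of $\widehat P_k$ the \emph{$k$-th band}. The conjugation in (3) changes the symbol in (2) only by a derivative along $X$.

\subsection{Almost all modes are surface waves}

Weyl laws dominated by the boundary go back to Vulis and Solomyak~\cite{VS}. See~\cite{CDHT} for the Laplacian of a gas giant metric. We need the following version.

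\begin{proposition}\label{prop:weyl}
The number of eigenvalues of $L$ below $\Lambda$ is asymptotic to
\[
\frac{\operatorname{Area}(Y,h)}{4\pi}\sum_{k\ge0}\frac{\Lambda^2}{4N_k^2}.
\]
Given $K$ and $m$, all but finitely many elements of the bands $0,\dots,K$ can be matched injectively with eigenvalues $\lambda$ of $L$, with errors $O(\lambda^{-m})$. At most $C\Lambda^2/K+o(\Lambda^2)$ eigenvalues below $\Lambda$ remain unmatched.

A spherically symmetric gas giant has $O(\Lambda\log\Lambda)$ distinct eigenvalues below $\Lambda$.
\end{proposition}

\begin{proof}
Put $\widehat K_k=K_kG_k^{-1/2}$. For $k\ne k'$ the pseudodifferential operator $\widehat K_k^*\widehat K_{k'}$ intertwines $\widehat P_k$ and $\widehat P_{k'}$ modulo smoothing operators. Their principal symbols differ everywhere, so it is smoothing. Thus the $\widehat K_k$, $k\le K$, send eigenfunctions of the $\widehat P_k$ to an orthonormal family of quasimodes, up to errors $O(\lambda^{-\infty})$. Group their eigenvalues into clusters separated by gaps of at least $\lambda^{-m-3}$. Each cluster has length $O(\lambda^{-m})$, and $L$ has at least as many eigenvalues next to it as the cluster has elements. This gives the matching. Weyl's law for $\widehat P_k$ then gives the lower bound for the counting function.

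For the upper bound use Neumann bracketing. The set $\{x>\delta\}$ contributes $O(\Lambda^{3/2})$. Cut the collar into small cylinders, on which the coefficients can be frozen with small relative error. Separation of variables leaves the forms $\int_0^\delta x^n(|u'|^2+\nu^2|u|^2)\,dx$ in $L^2(x^{n-1}dx)$. By scaling, their $k$-th eigenvalue is $(2N_k+o(1))\nu$ as $\nu\to\infty$. In particular there is none below $\Lambda$ when $\nu>C\Lambda$.

For $x>\Lambda/\nu^2$ we have $\nu^2x^n>\Lambda x^{n-1}$. On the remaining interval, comparison with Bessel's equation gives $O(1+\Lambda/(1+\nu))$ eigenvalues below $\Lambda$. Dominated convergence now gives the upper bound, and with it the number of unmatched eigenvalues.

In the spherically symmetric case the same bounds hold for the radial problem of angular degree $l$, with $\nu=l+\frac12$. Summing over $l\le C\Lambda$ proves the last claim.
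\end{proof}

\section{An inverse spectral problem for a gas giant}

Most positive answers to Kac's question concern special shapes, such as balls or nearly circular ellipses~\cite{HZ}, or impose a symmetry on both objects~\cite{Zel}. Spherically symmetric planets with a regular boundary are spectrally rigid under radial deformations, given some geometric conditions~\cite{HIK}. Monotone radial potentials are determined among all potentials by a semiclassical family of spectra~\cite{DHV}.

The closest relative of our theorem is due to Polterovich and Sher~\cite{PS}. They showed that the Steklov spectrum determines a ball in $\R^3$ among domains with connected boundary. Like them, we first force the boundary to be a Zoll surface and then use a curvature integral. Here infinitely many bands are superposed, and a function of three variables is unknown along with the shape.

\begin{theorem}\label{thm:main}
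Let $n>0$, $n\ne2$. Suppose that a gas giant $(\Omega,\theta)$ has the same spectrum as a spherically symmetric gas giant $(\Omega_0,\theta_0)$. Then, after a similarity, $\Omega=\Omega_0$ and $\theta-\theta_0$ vanishes to infinite order on the boundary.
\end{theorem}

\begin{corollary}\label{cor:analytic}
Let $n>0$, $n\ne2$. Every analytic spherically symmetric gas giant is determined up to similarity by its spectrum among all analytic gas giants.
\end{corollary}

The proof needs the spectra to agree only up to errors $O(\lambda^{-\infty})$, with $o(\Lambda^2)$ exceptions below $\Lambda$.

\subsection{Zoll surfaces and residues}\label{sec:zoll}

We recall some known facts. A closed orientable surface with periodic geodesic flow is a sphere~\cite{Bes}. Its geodesics are simple closed curves of a common length $T$~\cite{GG}, and its area is $T^2/\pi$~\cite{W74}.

Suppose that $(Y,h)$ is such a surface, with $T=2\pi$. Then the following hold~\cite{W77,CdV}.
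\begin{itemize}
\item There is a positive self-adjoint operator $A$, with $A-\sqrt{-\Delta_h}$ of order $-1$, whose eigenvalues are $\nu=l+\frac12$. The multiplicity is $2l+1$ for large $l$.
\item If $B$ is self-adjoint of order zero, then $A+B$ is unitarily equivalent, modulo smoothing operators, to $A+Q$ with $[A,Q]=0$. The principal symbol of $Q$ is the average of that of $B$ along geodesics.
\item Let $Q$ be self-adjoint of order $-m$ and commute with $A$. As $l\to\infty$, the eigenvalues of $A^mQ$ on the $l$-th eigenspace are distributed like the values of the principal symbol of $Q$ on $S^*Y$.
\end{itemize}

Let $P$ have order one and positive principal symbol, and let $\zeta_P(s)=\Tr P^{-s}$, after a finite rank change if necessary. Put
\[
w_j(P)=\frac1{2-j}\Res_{s=2-j}\zeta_P(s)\quad(j\ne2),\qquad w_2(P)=\zeta_P(0)-\zeta_A(0).
\]
These numbers depend only on the full symbol, and they are invariant under conjugation. Differentiating the trace along a family gives
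\begin{equation}\label{eq:variation}
\dot w_j=-\res(\dot PP^{j-3}),
\end{equation}
where $\res$ is the noncommutative residue~\cite{Sco}. If $Q$ has order $-2$ and principal symbol $q$, then $\res Q=2\av q$. If $P=F(A)$ for a classical symbol $F$, then $\zeta_P(s)=\sum2\nu F(\nu)^{-s}$ up to finitely many terms, and therefore
\begin{equation}\label{eq:inverse}
F^{-1}(\lambda)^2\sim\sum_{j\ge0}w_j(P)\lambda^{2-j}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

We dilate $\Omega_0$ and multiply $\theta$ and $\theta_0$ by the same constant, so that $\Omega_0$ is the unit ball and $|\nabla\theta_0|=1$ on its boundary. By Proposition~\ref{prop:weyl}, $(Y,h)$ has area $4\pi$.

A superscript $0$ refers to $\theta_0$. The operators $\widehat P_k^0$ commute with rotations. Their eigenvalues have multiplicity $2l+1$ and the form
\[
F^0_k(\nu)\sim2N\nu+\sigma^0+N^2\tau^0+O(\nu^{-1}),\qquad \nu=l+\tfrac12,
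\]
where $\sigma^0$ and $\tau^0$ are constants. The theorem follows from four lemmas, which are proved in the next subsections.

\begin{lemma}\label{lem:zoll}
All geodesics of $(Y,h)$ are simple closed curves of length $2\pi$.
\end{lemma}

\begin{lemma}\label{lem:match}
Each $\widehat P_k$ is unitarily equivalent, modulo smoothing operators, to $F_k(A)$ for a classical symbol $F_k$. The averages of $\sigma$ and $\tau$ along a geodesic do not depend on the geodesic. Moreover,
\begin{equation}\label{eq:tail}
2NF_k^{-1}(\lambda)\sim\lambda-\av\sigma-N^2\av\tau+\sum_{j\ge1}\gamma_j(N)\lambda^{-j}
\end{equation}
with rational functions $\gamma_j$. We have $\gamma_j=\gamma_j^0$ for all $j$, and $\av\sigma=\sigma^0$.
\end{lemma}

\begin{lemma}\label{lem:shape}
After a similarity, $\Omega$ is the unit ball, $a=1$ and $b=b^0$.
\end{lemma}

\begin{lemma}\label{lem:jet}
Let $\Omega$ be the unit ball and $\theta-\theta_0=O(x^3)$. If $w_j(P_k)=w_j(P_k^0)$ for all $j$ and $k$, then $\theta-\theta_0=O(x^\infty)$.
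\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:shape} we may assume that $\Omega=\Omega_0$ and $\theta-\theta_0=O(x^3)$. Then $\sigma=\sigma^0$ and $\tau=\tau^0$. By Lemma~\ref{lem:match}, $F_k$ and $F_k^0$ have the same expansion. By~\eqref{eq:inverse}, the hypothesis of Lemma~\ref{lem:jet} holds.
\end{proof}

Corollary~\ref{cor:analytic} follows by analytic continuation.

\subsection{Periodicity}

\begin{proof}[Proof of Lemma~\ref{lem:zoll}]
Let $\mathcal E(t)=\lim_{\Lambda\to\infty}\Lambda^{-2}\sum_{\lambda\le\Lambda}e^{\mathrm it\lambda}$, where the sum is over the common spectrum. Fix a positive integer $J$. We compute $\mathcal E$ band by band from $\theta_0$, using Proposition~\ref{prop:weyl}:
\begin{equation}\label{eq:echo}
4N^2\mathcal E(\pi J/N)=\sum_{d:\,Jd\in\Z}d^{-2}(-1)^{Jd}e^{\mathrm i\pi J(\sigma^0/N+d^2N\tau^0)} .
\end{equation}
Here $d$ runs over the ratios $N_{k'}/N$.

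Let $\mu(s)$ be the normalized measure of the fixed set of $\phi_{2\pi s}$. The mean of $e^{\mathrm i\pi J\lambda/N}$ over the $k'$-th band of $\theta$ is asymptotically at most $\mu(Jd)$ in modulus. This is the usual argument~\cite{DG}: away from the fixed set the smoothed trace of the propagator is negligible, and near it the trace is bounded by the local Weyl law. Hence
\begin{equation}\label{eq:echo2}
4N^2|\mathcal E(\pi J/N)|\le\sum_dd^{-2}\mu(Jd).
\end{equation}
The sum $\sum_{s>0}s^{-2}\mu(s)$ over all real $s$ is finite. Indeed, primitive periods are bounded below, and sets with different primitive periods are disjoint. So we may use dominated convergence in $d$.

Let $\mathcal D$ be the set of positive integers $d$ with $(d-1)p\in\Z$. Its elements occur as ratios for every $N$. We choose an even $J$ and a sequence $N\to\infty$ along which every other ratio occurs only finitely often, and along which the modulus of~\eqref{eq:echo} tends to $\sum_{\mathcal D}d^{-2}$.

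If $p$ is irrational, then $\mathcal D=\{1\}$ and any other ratio occurs at most once. So any choice works.

If $p=u/q$ in lowest terms, we let the least prime factor of the integer $qN$ tend to infinity. This can be arranged by restricting $k$ to suitable arithmetic progressions. A ratio that occurs infinitely often is then an integer, and so lies in $\mathcal D$. We can also ensure that $JN\tau^0\to0$ modulo $2$. For rational $\tau^0$ this is a choice of $J$, and for irrational $\tau^0$ it follows from Kronecker's theorem in each progression.

Now~\eqref{eq:echo2} gives $\sum_{\mathcal D}d^{-2}\le\sum_{\mathcal D}d^{-2}\mu(Jd)$. Thus $\mu(J)=1$. The fixed set is closed, so $\phi_{2\pi J}$ is the identity. Since the area is $4\pi$, the claim follows from Section~\ref{sec:zoll}.
\end{proof}

\subsection{Matching the bands}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
\emph{The clusters do not split.} After averaging, suppose that $\widehat P_k=F(A)+Q$, where $Q$ has order $-m$ and commutes with $A$. This holds with $m=0$. Assume that the principal symbol of $Q$ is not constant on $S^*Y$. It then has regular points, so its distribution has a continuous part of mass $\delta>0$. For large $l$, any bounded number of intervals of length $o(l^{-m})$ miss a fraction $\delta/2$ of the eigenvalues of $\widehat P_k$ on the $l$-th eigenspace of $A$.

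By Proposition~\ref{prop:weyl}, all but a fraction $O(1/K)$ of the $k$-th band lies within $O(\lambda^{-m-1})$ of the numbers $F^0_{k'}(\nu')$ with $k'\le K$. For fixed $K$, boundedly many of these lie near any given cluster. For large $K$ this is a contradiction.

So the symbol is constant and can be absorbed into $F$. Induction on $m$ gives $F_k$. The case $m=0$, for two values of $k$, gives the claim about averages and the first terms of~\eqref{eq:tail}. Integrating~\eqref{eq:variation} from $2NA$ to $P_k$ shows that $w_j(P_k)$ is a Laurent polynomial in $N$. By~\eqref{eq:inverse}, so is $\gamma_j$.

\emph{The tails agree.} Call $\gamma(N)=(\gamma_1(N),\gamma_2(N),\dots)$ the tail of the band. Suppose that $\gamma(N_k)$ and $\gamma^0(N_{k'})$ first differ in the $j$-th place. If $\lambda=F_k(\nu)=F^0_{k'}(\nu')+O(\lambda^{-j-2})$, then
\[
2N_k\nu-2N_{k'}\nu'=C_0+C_1\lambda^{-j}+C_2\lambda^{-j-1}+O(\lambda^{-j-2}),\qquad C_1\ne0 .
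\]
Assume that this happens for a set of $l$ of positive upper density. Then infinitely many pairs of solutions $(\nu,\nu')$ have the same difference, with nonzero first component. Subtract the two equations of such a pair. The left side is constant, while the right side is nonzero and tends to zero. This is impossible.

Thus bands with different tails share only $o(\Lambda^2)$ eigenvalues. Letting $K\to\infty$ in Proposition~\ref{prop:weyl}, we find that for every sequence $\Gamma$,
\begin{equation}\label{eq:mass}
\sum_{\gamma(N_k)=\Gamma}N_k^{-2}=\sum_{\gamma^0(N_k)=\Gamma}N_k^{-2}.
\end{equation}
If one of $\gamma,\gamma^0$ is constant, the other is therefore the same constant. Otherwise each has a component that is a nonconstant rational function. For either planet, a band of large index then shares its tail with no other band. For $\Gamma=\gamma^0(N_k)$ with $k$ large, the right side of~\eqref{eq:mass} is $N_k^{-2}$. All indices on the left are then at least $k$. So there is only one, and it is $k$. Hence $\gamma=\gamma^0$.

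\emph{The constant term.} We can now compute~\eqref{eq:echo} with $J=1$ from either planet. Put $Z(s)=\sum_{\mathcal D}(-1)^dd^{-2}e^{\mathrm i\pi d^2s}$, and note that $|Z|\ge2-\pi^2/6>0$. Then
\[
\frac{Z(N_k\av\tau)}{Z(N_k\tau^0)}=e^{\mathrm i\pi(\sigma^0-\av\sigma)/N_k}.
\]
The left side is almost periodic in $k$, and the right side tends to $1$. So both are identically $1$, and $\av\sigma=\sigma^0$.
\end{proof}

\subsection{The shape}

The main step is to evaluate the band invariants at the unphysical value $N=0$.

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
Put $B=P_k-2NA$. Its symbol is polynomial in $N$, and at $N=0$ its principal symbol is $\sigma$. By~\eqref{eq:variation},
\[
4N^2w_2(P_k)=-2N\res(BA^{-1})+\tfrac12\res\bigl((BA^{-1})^2\bigr).
\]
At $N=0$ the right side is $\av{\sigma^2}$. By~\eqref{eq:inverse} and~\eqref{eq:tail}, the left side is $(\av\sigma+N^2\av\tau)^2+2\gamma_1(N)$. The same holds for $\theta_0$, and therefore
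\[
\av{\sigma^2}-\av\sigma^2=2\gamma_1(0)=2\gamma_1^0(0)=0 .
\]
So $\sigma$ is the constant $\sigma^0$. Since $p(p-1)\ne0$, formula~\eqref{eq:sigma} shows that $\kappa$ is independent of direction. Hence $Y$ is totally umbilic, and so it is a round sphere.

After a similarity, which does not change $h$, we have $\kappa=H=1$. Then~\eqref{eq:sigma} gives
\[
\tau=\sigma^0/p^2+(4+1/p)\,a .
\]
By Lemma~\ref{lem:match}, $a$ has the same average along every geodesic of $h$. That is, all these geodesics have Euclidean length $2\pi\av a$.

Turn the initial direction of a geodesic through half a revolution. The Euclidean area on its left changes continuously from some value $S$ to $4\pi-S$. So one geodesic bisects the unit sphere, and the isoperimetric inequality gives $\av a\ge1$. On the other hand, $\av{a^2}=1$, because both metrics have area $4\pi$. Hence $a=1$. Now $\sigma=\sigma^0$ gives $b=b^0$.
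\end{proof}

\subsection{Boundary determination}

The linear parts of the invariants $w_j$ see only the means of the Taylor coefficients. We use the dependence on $N$ to separate a variance from a mean.

\begin{proof}[Proof of Lemma~\ref{lem:jet}]
Write $\theta-\theta_0\sim\sum_{i\ge j}x^{i+1}\delta_i(y)$ with $j\ge2$, and assume that $\delta_j\not\equiv0$.

\emph{Reduction to one dimension.} The coefficient $\delta_i$ changes $L$ by an operator of degree $1-i$. By the recursion in Proposition~\ref{prop:bands}, the part of $P_k$ that is multilinear in $\delta_{i_1},\dots,\delta_{i_m}$ has order at most $1-i_1-\dots-i_m$. Curvature, tangential derivatives and the higher Taylor coefficients of $\theta_0$ lower the order further. So at $|\eta|=1$ the leading symbols are given by the perturbation series of the $k$-th eigenvalue of
\begin{equation}\label{eq:ode}
\vartheta(u''-u)+n\vartheta'u'+\lambda u=0,\qquad \vartheta=x+\sum_i\delta_ix^{i+1},
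\end{equation}
with constant $\delta_i$. Keep only $\delta_j$ and $\delta_{2j}$, and write $\lambda=z+\lambda_1+\lambda_2+\cdots$. Here $z=2N$, the term $\lambda_1$ is linear in $\delta_j$, and $\lambda_2$ is a linear combination of $\delta_{2j}$ and $\delta_j^2$. We show below that the coefficient of $\delta_j$ in $\lambda_1$ is a nonzero polynomial, for every index $j$.

For $i<2j$ the difference $w_i(P_k)-w_i(P_k^0)$ is linear in $\delta_j,\dots,\delta_i$. By rotation invariance it depends only on their means. By~\eqref{eq:variation} the coefficient of $\av{\delta_i}$ is not identically zero in $N$. Inductively, $\av{\delta_i}=0$ for all $i<2j$. For $i=2j$, integrating~\eqref{eq:variation} from $P_k^0$ to $P_k$ now gives
\begin{equation}\label{eq:second}
\av{\lambda_2}+\frac{2j-3}{2z}\av{\lambda_1^2}=0 .
\end{equation}
This holds for all $k$, hence identically in $z$.

\emph{The two leading coefficients.} We use Dunham's form of the quantization condition~\cite{Dun}. Work with power series in the $\delta_i$ whose coefficients are Laurent series in $1/x$. Let $u$ be the formal eigenfunction, whose terms are $e^{-x}$ times polynomials. The logarithmic derivative $S$ of $\vartheta^pu$ satisfies
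\[
S'+S^2=Q+W,\qquad Q=1-\lambda/\vartheta,\qquad W=(\vartheta^p)''/\vartheta^p .
\]
Its residue, that is, the coefficient of $x^{-1}$, is $k+p=N$.

The Riccati equation has only one formal solution with leading term $-1$. It is the WKB series $\sum_m S_m$, in which $S_0=-\sqrt Q$ and $S_1=-Q'/(4Q)$ is a derivative. Modulo derivatives,
\[
S_2=-\frac{W+S_1^2}{2\sqrt Q}
=-\vartheta'^2\Bigl(\frac{p^2}{2\vartheta^2Q^{1/2}}+\frac{p\lambda}{4\vartheta^3Q^{3/2}}+\frac{\lambda^2}{32\vartheta^4Q^{5/2}}\Bigr).
\]
By homogeneity, at each order in the $\delta_i$ the residue of $S_m$ has degree $m$ less in $\lambda$ than that of $S_0$.

Take $\vartheta$ as the variable, and write $dx=(1+e_1\vartheta^j+e_2\vartheta^{2j}+\cdots)\,d\vartheta$. Then $e_1=-(j+1)\delta_j$. The binomial series give
\[
N=\lambda/2+e_1f_j(\lambda)+e_2f_{2j}(\lambda)-e_1^2\bigl(g_{2j}\lambda^{2j-1}+O(\lambda^{2j-2})\bigr)+\cdots,
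\]
where $f_i(\lambda)=c_i\lambda^{i+1}+g_i\lambda^{i-1}+O(\lambda^{i-2})$ is a polynomial and
\[
c_i=\frac{(\frac12)_i}{2\,(i+1)!},\qquad
g_i=\frac{(\frac12)_{i-1}}{(i-1)!}\Bigl(\frac{p^2}2+\frac{p(i-1)}2+\frac{(i-1)(i-2)}{24}\Bigr).
\]
Here $(\frac12)_i$ is the rising factorial. In particular $\lambda_1=-2e_1f_j(z)$, which is the nonvanishing used above.

Solve for $\lambda_2$ and put $v=\av{e_1^2}>0$. Then~\eqref{eq:second} becomes
\[
\av{e_2}f_{2j}-v\,g_{2j}z^{2j-1}=v\bigl((f_j^2)'+(2j-3)f_j^2/z\bigr)+O(z^{2j-2}).
\]
The coefficients of $z^{2j+1}$ and $z^{2j-1}$ give two values for $\av{e_2}/v$. Equating them yields
\begin{equation}\label{eq:absurd}
R_j:=\frac{(4j-1)c_j^2}{c_{2j}}=1+2(4j-3)c_j\frac{g_j}{g_{2j}} .
\end{equation}

\emph{The contradiction.} The right side of~\eqref{eq:absurd} exceeds $1$, because $p>0$. We have
\[
R_2=1,\qquad R_3=\tfrac{25}{24},\qquad R_4=\tfrac{147}{143},\qquad R_5=\tfrac{441}{442},
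\]
and for $j\ge3$,
\[
\frac{R_{j+1}}{R_j}=1-\frac{8j^3-5j^2-38j-10}{(j+2)^2(16j^2-1)}<1 .
\]
So only $j=3$ and $j=4$ remain. In these cases $2(4j-3)c_j>\frac23$, and a term by term comparison gives $g_j/g_{2j}\ge\frac1{10}$. The right side of~\eqref{eq:absurd} then exceeds $\frac{16}{15}$, whereas $R_j\le\frac{25}{24}$.
\end{proof}

\section{The interior of a smooth gas giant}

The asymptotics of the bands see only Taylor series. To go deeper we use modes whose rays turn at a prescribed depth. A departure from spherical symmetry splits each multiplet of $2l+1$ equal eigenvalues, and we show that this creates too many distinct eigenvalues.

To first order the splitting depends only on averages over great circles. This is classical in spectral theory~\cite{W77} and in seismology~\cite{DT}. Such averages do not see odd functions, which is the reason for the symmetry assumption below.

As in~\cite{HIKM}, the geodesics of $g$ leaving $y\in Y$ are labelled by covectors $\eta\in T_y^*Y$. We call a gas giant \emph{simple} if $g$ is non-trapping and has no conjugate points, endpoints included. At the endpoints this means that the exit point depends on $\eta$ with invertible derivative. We call it \emph{centrally symmetric} if it is invariant under reflection in a point.

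\begin{theorem}\label{thm:interior}
Let $n>0$, $n\ne2$. If a simple, centrally symmetric gas giant has the same spectrum as a spherically symmetric gas giant, then it is spherically symmetric.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:interior}}

By Theorem~\ref{thm:main}, we may take $\Omega$ to be the unit ball. Write $\theta=\bar\theta e^F$, where $\bar\theta$ is radial and $F$ has mean zero on every sphere about the origin. Then $F$ is smooth, even, and flat at $Y$.

Use the depth $t=-\log r$ and $y\in S^2$ as coordinates. Assume that $F\not\equiv0$, and let $t_0\ge0$ be maximal such that $F=0$ for $t\le t_0$.

The metric of $\bar\theta$ is $M(t)(dt^2+dy^2)$, where $M=r^2/\bar\theta$. A ray with angular momentum $I$ turns at the depth $T$ given by $M(T)=I^2$. Put
\[
\mathcal S(I)=\int_0^T\sqrt{M-I^2}\,dt,\qquad \Theta=-2\mathcal S'(I).
\]
Thus $\Theta$ is the angle between the ends of the ray.

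A zero of $M'$ in $(0,t_0]$ would give a closed geodesic of $g$. A zero of $d\Theta/dT$ there would give conjugate endpoints. Near $T=0$, both $TM(T)$ and $\Theta/T$ are smooth and positive. So $M'<0$ and $d\Theta/dT>0$ down to a depth slightly greater than $t_0$. In this range define the ray average
\[
\mathcal AF(T,y)=\int_0^TF(t,y)\,d\mu_T(t),
\]
where $\mu_T$ is the probability measure proportional to $M(M-M(T))^{-1/2}dt$.

We work along a sequence of depths $t_1\downarrow t_0$, and put
\[
\eps=\sup_{t\le t_1}|F|,\qquad R=\eps^{-1/10}.
\]
In this section $U\lesssim V$ means $U\le\eps^{-o(1)}V$ along the sequence, and $U\approx V$ means $U\lesssim V\lesssim U$.

\begin{lemma}\label{lem:scale}
The sequence can be chosen so that the following holds. On $t\le t_1$, each derivative of $F$ is $\lesssim\eps$. There is an interval $\mathcal T\subset(0,t_1)$ whose length and whose distances from $0$ and $t_1$ are $\gtrsim1$, and on which $\sup_y|\mathcal AF(T,y)|\gtrsim\eps$.
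\end{lemma}

Let $\bar L$ be the operator of $\bar\theta$ on $\{t<t_1\}$, with the Dirichlet condition at $t_1$. Let $\mathcal H_l$ be the spherical harmonics of degree $l$, and let $\Pi_l$ be the orthogonal projection onto them. A \emph{multiplet} of $\bar L$ is a space $(r\bar\theta^n)^{-1/2}\psi(t)\,\mathcal H_l$ of eigenfunctions. Here
\begin{equation}\label{eq:radial}
\psi''=(\nu^2+W-\lambda M)\psi,\qquad\int_0^{t_1}M\psi^2\,dt=1,
\end{equation}
with $\nu=l+\frac12$, and $t^2W$ is smooth and equals $p(p-1)$ at $t=0$. The turning depth $T$ of the multiplet is defined by $M(T)=\nu^2/\lambda$.

\begin{lemma}\label{lem:multiplets}
There are $\gtrsim R^{4/3}$ multiplets with $l\in[R,2R]$ and $T\in\mathcal T$ whose eigenvalues $\lambda\approx R^2$ are at least $1$ apart, and each of which has the following properties.
\begin{enumerate}
\item No other multiplet of degree $l'$ with $|l'-l|\le R^{1/10}$ has its eigenvalue within distance $1$ of $\lambda$.
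\item $\sup_y|\int F M\psi^2\,dt|\gtrsim\eps$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:split}
Let $f\in C^\infty(S^2)$ be real and even with mean zero. Suppose that $\sup|f|\gtrsim\eps$ and that each derivative of $f$ is $\lesssim\eps$. Let $l\in[R,2R]$. Then there is an interval of length $\gtrsim\eps$ such that for every $E$ in it some unit vector $\varphi\in\mathcal H_l$ satisfies
\[
\|\Pi_l(f\varphi)-E\varphi\|\lesssim\eps R^{-3/4}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:interior}]
We have $L=e^F(\bar L-n\bar\theta\nabla F\cdot\nabla)$. The part of $L-\bar L$ that is linear in $F$ is
\[
V=F\bar L-n\bar\theta\nabla F\cdot\nabla .
\]
On $\{t<t_1\}$, relative to the graph norm of $\bar L$, the operator $V$ has size $\lesssim\eps$ and $L-\bar L-V$ has size $\lesssim\eps^2$.

Fix a multiplet from Lemma~\ref{lem:multiplets}, with projection $\Pi$. For two of its elements $\varphi,\varphi'$, the field $\bar\theta^n(\overline{\varphi'}\nabla\varphi-\varphi\nabla\overline{\varphi'})$ is divergence free. Integration by parts therefore gives $\Pi V\Pi=\Pi(\lambda F-p\bar LF)\Pi$. On $\mathcal H_l$ this is $\lambda\Pi_lf\Pi_l$, where
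\[
f(y)=\int_0^{t_1}\bigl(F-p\lambda^{-1}\bar LF\bigr)M\psi^2\,dt .
\]
By property (2), $f$ satisfies the hypotheses of Lemma~\ref{lem:split}. Take $E$ and $\varphi$ from that lemma, and regard $\varphi$ as an element of the multiplet.

Since $F$ is smooth, the components of $V\varphi$ of degrees farther than $R^{1/10}$ from $l$ are $O(\eps^\infty)$. By property (1) we can solve
\[
(\bar L-\lambda)\varphi_1=-(1-\Pi)V\varphi+O(\eps^\infty),
\]
with $\|\varphi_1\|\lesssim\eps R^2$ and $\|\bar L\varphi_1\|\lesssim\eps R^4$. Then
\[
\|(L-\lambda-\lambda E)(\varphi+\varphi_1)\|\lesssim\eps R^{5/4}+\eps^2R^4\lesssim\eps R^{5/4}.
\]
On $[\frac12(T+t_1),t_1]$ the coefficient in~\eqref{eq:radial} is $\gtrsim R^2$ for all the degrees involved. By Agmon's estimate, first $\varphi$ and then $\varphi_1$ are $O(\eps^\infty)$ in a layer of width $\gtrsim1$ next to $t_1$. Cutting off in that layer gives a quasimode of $L$ on $\Omega$.

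So every point of an interval of length $\gtrsim\eps R^2$ is within a distance $\lesssim\eps R^{5/4}$ of the spectrum of $L$. This gives $\gtrsim R^{3/4}$ distinct eigenvalues within $o(1)$ of $\lambda$. Using all the multiplets, we obtain $\gtrsim R^{25/12}$ distinct eigenvalues below some $\Lambda\approx R^2$. This contradicts the bound $O(\Lambda\log\Lambda)$ of Proposition~\ref{prop:weyl}. Hence $F\equiv0$.
\end{proof}

\subsection{Choice of depth}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Extend $F$ by zero to $t<0$, and let $m(s)=\sup_{t\le s}|F|$. Fix $\delta>0$. We claim that there are $s>t_0$ arbitrarily close to $t_0$ with
\[
m(s-2m(s)^\delta)\ge m(s)/2 .
\]
Otherwise the iteration $s\mapsto s-2m(s)^\delta$ halves $m$ at each step. It moves $s$ by $O(m(s)^\delta)$ in total, which is less than $s-t_0$ because $F$ is flat at $t_0$. Then $m$ vanishes at a point beyond $t_0$, a contradiction.

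Letting $\delta\to0$ slowly, we obtain $t_1\downarrow t_0$ and $\varrho\gtrsim1$ with $m(t_1-2\varrho)\ge\eps/2$. The derivative bounds follow by interpolation between $|F|\le\eps$ and the fixed $C^j$ norms of $F$.

Suppose that along a subsequence $|\mathcal AF|\le\eps^{1+c}$ for all $T\le t_1-2\varrho$, with $c>0$. Let $\mathcal N(s)=\int_0^TFM(M-s)^{-1/2}dt$, where $s=M(T)$. Abel's identity reads
\[
\pi\int_0^TFM\,dt=\int_s^\infty(s'-s)^{-1/2}\mathcal N(s')\,ds' .
\]
We have $|\mathcal N(s)|\le Cs^{-1/2}|\mathcal AF|$, and also $|\mathcal AF|\lesssim\eps T\lesssim\eps/s$. So the right side is $\lesssim\eps^{1+c}$. Interpolation gives $|F|\lesssim\eps^{1+c/2}$ for $t\le t_1-2\varrho$, a contradiction.

Hence $\sup_y|\mathcal AF|\gtrsim\eps$ at some $T\le t_1-2\varrho$. The bound $|\mathcal AF|\lesssim\eps T$ shows that $T\gtrsim1$. The substitution $t=Tt'$ shows that $|\partial_T\mathcal AF|\lesssim\eps$. So the lower bound persists on an interval of length $\gtrsim1$.
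\end{proof}

\subsection{Counting multiplets}

\begin{proof}[Proof of Lemma~\ref{lem:multiplets}]
Put $\omega=\sqrt\lambda$. After the substitution $t=Tt'$, equation~\eqref{eq:radial} has the large parameter $\omega\sqrt T\approx R$. Its leading coefficient has a simple pole at $0$ and a simple zero at $1$, with bounds uniform in $T$. The Dirichlet condition is imposed at a distance $\gtrsim1$ beyond the turning point. The Bessel and Airy approximations~\cite[Chapters 11 and 12]{Olv} therefore give two facts. First, the eigenvalues are the solutions of
\begin{equation}\label{eq:BS}
\omega\,\mathcal S(\nu/\omega)=\pi(k+p)+O(R^{-1/2}),
\end{equation}
one for each integer $k$ in the relevant range. Second, $M\psi^2dt$ differs from $\mu_T$ by $O(R^{-c})$ in the dual of $C^1$, for some $c>0$. The second fact and Lemma~\ref{lem:scale} give (2).

By~\eqref{eq:BS}, for each $l\in[R,2R]$ the turning depths have spacing $\approx1/R$. So there are $\gtrsim R^2$ multiplets with $T\in\mathcal T$.

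Put $B=R^{1/10}$. Discard the multiplets for which $i\Theta/2\pi$ is within $B^{-2}$ of $\Z$ for some integer $1\le i\le B$. Since $d\Theta/dT\gtrsim1$, the excluded depths form $\lesssim B^2$ intervals of total length $\lesssim1/B$. Thus $\gtrsim R^2$ multiplets remain.

Replacing $\nu$ by $\nu+i$ changes the left side of~\eqref{eq:BS} by $-i\Theta/2$, up to an error $\lesssim B^2/R$. This proves (1) for $l'\ne l$. For $l'=l$, consecutive eigenvalues differ by $\gtrsim R$.

Finally, fix $\omega\approx R$. The second derivative of $\omega\mathcal S(\nu/\omega)$ in $\nu$ has constant sign and size $\approx1/R$. By van der Corput's second derivative test and the Erd\H os--Tur\'an inequality~\cite{Mon}, there are $\lesssim R^{2/3}$ values of $l$ for which this function is within $R^{-1/3}$ of $\pi(\Z+p)$. So an interval of length $2$ contains the eigenvalues of $\lesssim R^{2/3}$ of our multiplets. We can therefore select $\gtrsim R^{4/3}$ of them that are at least $1$ apart.
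\end{proof}

\subsection{Splitting of a multiplet}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
For $\xi\in S^2$, let $\mathcal Rf(\xi)$ be the mean of $f$ over the great circle $\xi^\perp$. On $\mathcal H_i$ with $i$ even, $\mathcal R$ is a scalar of modulus comparable to $(1+i)^{-1/2}$. So $\mathcal R$ is invertible on even functions with a finite loss of derivatives. Interpolation gives $\sup|\mathcal Rf|\gtrsim\eps$.

Since $\mathcal Rf$ has mean zero, its gradient has size $\gtrsim\eps$ somewhere. So for all $E$ in an interval of length $\gtrsim\eps$, the level set $\{\mathcal Rf=E\}$ contains a unit speed arc $\xi(s)$ of length $\gtrsim1$, with derivatives $\lesssim1$.

Let $v_1,v_2$ be a parallel orthonormal frame along the arc, and put $\zeta=v_1+\mathrm iv_2$. Let $\varphi_s\in\mathcal H_l$ be the normalized Gaussian beam $(\zeta(s)\cdot y)^l$. It is a highest weight vector for rotations about $\xi(s)$. Let $J_\pm$ be the corresponding raising and lowering operators. They are complex vector fields, and they commute with $\Pi_l$. Because the frame is parallel, $\partial_s\varphi_s=\frac12u(s)J_-\varphi_s$ with $|u|=1$ and $|u'|\lesssim1$.

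Decompose $\Pi_l(f\varphi_s)$ by weights.
\begin{itemize}
\item The coefficient of $\varphi_s$ is $\int f|\varphi_s|^2$. It differs from $E$ by $\lesssim\eps/l$.
\item The component of weight $l-1$ is $(2l)^{-1}\bigl(\int(J_+f)|\varphi_s|^2\bigr)J_-\varphi_s$. It has the form $\beta(s)\partial_s\varphi_s$. Rotating $|\varphi_s|^2$ back to a fixed density shows that $|\beta|+|\beta'|\lesssim\eps/l$.
\item On the lower weights, $J_+^2$ multiplies norms by at least $2l$. Since $J_+^2(f\varphi_s)=(J_+^2f)\varphi_s$, these components have total norm $\lesssim\eps/l$.
\end{itemize}
Let $\chi\ge0$ be a cutoff on the arc, with $\int\chi^2\gtrsim1$ and derivatives $\lesssim1$. Put $\varphi=\int\chi(s)\varphi_s\,ds$. Integrating the second contribution by parts in $s$, we get
\[
\|\Pi_l(f\varphi)-E\varphi\|\lesssim\eps/l .
\]

The inner product of $\varphi_s$ and $\varphi_{s'}$ is $(\zeta(s)\cdot\overline{\zeta(s')}/2)^l$. Its base is $1-\frac14(s-s')^2$, up to an error $\lesssim|s-s'|^3$. After shortening the arc, still to a length $\gtrsim1$, this gives $\|\varphi\|^2\gtrsim l^{-1/2}$. Dividing by $\|\varphi\|$ proves the lemma.
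\end{proof}

\end{document}
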